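\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\def\T{\mathcal T}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\begin{center}{\Large\textbf{Completeness of the Bethe states for the rational, spin-1/2 Richardson--Gaudin system with infinitely many levels}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf The Bethe Ansatz solution of the rational, spin-1/2 Richardson--Gaudin system is known to be complete when the number of levels is finite. Here completeness is proved for infinitely many levels, with the cut-off removed, at every real value of the renormalised coupling. Over the polarised vacuum the Bethe states form an orthogonal basis whenever the levels satisfy $\sum_j z_j^{-2}<\infty$, a condition which cannot be weakened. Over the Fermi sea of a class of models including the picket-fence model, the finite-size Bethe states converge in norm to an orthonormal basis, indexed by the square-summable solutions of a system of quadratic Bethe equations. In both settings the joint spectrum is simple and there are no spurious solutions. No genericity assumption is made.}

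\tableofcontents

\section{Introduction}

The completeness problem for the system of Richardson and Gaudin \cite{r63,g76} is well understood in finite dimensions. Links \cite{l17} used quadratic operator identities to show that, for generic parameters, the spin-1/2 Bethe states form a basis and the Bethe equations have no spurious solutions. Genericity can be dropped if singular solutions are admitted. This follows from the theorem of Mukhin, Tarasov and Varchenko \cite{mtv08}, which identifies the eigenvectors with spaces of quasi-exponentials; see also \cite{ffr10}. The quadratic identities have since been extended to anisotropic models, and used to construct eigenstates from eigenvalues \cite{df18,fd18}.

In its application to pairing, the system is a truncation of one with infinitely many levels, and the coupling must be renormalised as the cut-off is raised \cite{bh98}. Thermodynamic limits of the Bethe equations have been studied with and without a cut-off \cite{rsd02,od05}, but these analyses concern root densities rather than bases of a Hilbert space. For infinitely many discrete levels, the sector with one reversed spin is a classical rank-one perturbation problem. Batchelor \cite{b26} has recently derived sum rules for this sector when the levels are the Riemann zeros, and has constructed non-zero Bethe vectors for an infinite $XXX$ chain. No completeness theorem for the infinite Richardson--Gaudin system beyond one reversed spin appears to be available.

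Such a theorem does not follow from the finite one by taking a limit. States can be lost as Bethe roots escape to infinity, distinct eigenvalues can merge, and the limiting equations can acquire new solutions. It will be shown that, in two natural representations, the limiting system is nevertheless completely and non-degenerately solved by the Bethe Ansatz. The main results are Propositions \ref{main1} and \ref{main2}.

\subsection{The system with infinitely many levels}

First let $J$ be finite, let the levels $z_j$, $j\in J$, be distinct, and write $z_{jk}=z_j-z_k$. The commuting operators of the system are \cite{s89}
\[
\T_j=\alpha\sigma_j^z+\frac12\sum_{k\ne j}\frac{\vec\sigma_j\cdot\vec\sigma_k}{z_{jk}} .
\]
They equal $T_j+\frac12\sum_{k\neq j}z_{jk}^{-1}$, where $T_j$ are the operators of \cite{l17}. Fix reference signs $s_j=\pm1$. Let $|A\rangle$ be the product state with $\sigma^z_j=-s_j$ for $j\in A$ and $\sigma_j^z=s_j$ otherwise. Set $n_j=(1-s_j\sigma_j^z)/2$, $N=\sum_jn_j$ and
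\[
h(u)=\alpha+\frac12\sum_k\frac{s_k}{u-z_k},
\]
and let $h_j$ be the constant term in the Laurent expansion of $h$ at $z_j$. The shifted operators $X_j=\T_j-s_jh_j$ are
\begin{equation}\label{X}
X_j=-2s_jh_jn_j+V_j,\qquad
V_j=\sum_{k\ne j}\frac{\sigma_j^+\sigma_k^-+\sigma_j^-\sigma_k^+-s_k\sigma_j^zn_k}{z_{jk}} .
\end{equation}

Now let $J$ be countably infinite, with distinct real levels. Choose the origin so that no level is zero, and assume
\begin{equation}\label{sum}
\sum_j z_j^{-2}<\infty .
\end{equation}
Let $\F$ be the Hilbert space with orthonormal basis $\{|A\rangle:A\subset J\text{ finite}\}$. For a renormalised coupling $a\in\mathbb R$ put
\begin{equation}\label{h}
h(u)=a+\frac12\sum_k s_k\Big(\frac1{u-z_k}+\frac1{z_k}\Big),
\end{equation}
and define $X_j$ by (\ref{X}). For $c\in\ell^2$, the operators $\sum c_k\sigma_k^\pm$ and $\sum c_kn_k$ are bounded by $2\|c\|(N+1)^{1/2}$. Thus $X_j$ is a symmetric operator on the domain of $N^{1/2}$. Condition (\ref{sum}) is necessary: without it the off-diagonal part of $X_j|\{j\}\rangle$ over the polarised vacuum has infinite norm, whatever the value of $h_j$.

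The \emph{cut-off system} has sites $J_L=\{j:|z_j|\le L\}$, $L=1,2,\dots$, and coupling
\[
\alpha_L=a+\frac12\sum_{k\in J_L}\frac{s_k}{z_k}.
\]
Should $\alpha_L$ vanish it is replaced by $1/L$, which affects no limit. Quantities belonging to this system carry a superscript $L$. Its state space is identified with the span of the $|A\rangle$ with $A\subset J_L$, and its operators and eigenvalue sequences are extended by zero. Then $h^L\to h$, and $X_j^L|A\rangle\to X_j|A\rangle$ in norm.

Two choices of reference state will be treated.
\begin{itemize}
\item[(P)] \emph{The polarised vacuum.} Here $s_j=1$, and only (\ref{sum}) is assumed. Arbitrarily close levels are allowed, as is the three-dimensional growth law $z_j\sim j^{2/3}$. The $X_j$ are bounded on each sector $\F_M=\ker(N-M)$, and are strong limits there of the uniformly bounded $X_j^L$.
\item[(F)] \emph{The Fermi sea.} Here $s_j=\operatorname{sgn}z_j$. It is assumed that $|z_{jk}|\ge d>0$ for $j\neq k$, and that for some $\kappa>0$ and $C$,
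\begin{equation}\label{F}
\re h(u)\ge\kappa\log|u|-C\qquad\text{for }\im u\ge1 .
\end{equation}
\end{itemize}
Condition (\ref{F}) does not depend on $a$. For the picket fence $z_j=j+\frac12$, $j\in\mathbb Z$, the function $h(u)$ is a constant plus half the sum of the digamma function at $\frac12+u$ and $\frac12-u$. Hence $\re h(u)=\log|u|+O(1)$ for $\im u\geq1$. Bounded displacements of the levels which keep them separated change $h$ by $O(1)$ in this region. So (F) includes all separated levels with $\sup_{j\in\mathbb Z}|z_j-j|<\infty$.

Sect.~\ref{oi} sets up the Bethe equations, and Sect.~\ref{ce} constructs an eigenstate from each solution. Completeness is proved in Sect.~\ref{comp}, first for (P) and then for (F). Sect.~\ref{concl} contains closing comments.

\section{Operator identities and the Bethe Ansatz equations}\label{oi}

Define $r_j=\sum_{k:\,s_k\ne s_j}z_{jk}^{-2}$.

\begin{proposition}[\cite{l17}]\label{ident}
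For finite $J$ and distinct complex levels,
\begin{equation}\label{opT}
\T_j^2=\alpha^2+\sum_{k\ne j}\Big(\frac{3}{4z_{jk}^2}+\frac{\T_k}{z_{jk}}\Big).
\end{equation}
Equivalently, the $X_j$, and therefore their joint eigenvalues $x_j$, satisfy
\begin{equation}\label{quad}
x_j^2+2s_jh_jx_j-\sum_{k\ne j}\frac{x_k}{z_{jk}}=r_j,\qquad j\in J .
\end{equation}
\end{proposition}
\begin{proof}
Proposition 1 of \cite{l17} is the identity $T_j^2=\alpha^2-\sum_{k\ne j}(T_j-T_k)/z_{jk}$, which is rational in the levels. It gives both statements up to additive constants. The first constant is fixed by taking the trace, and the second by taking the expectation value in $|\emptyset\rangle$.
\end{proof}

Bethe equations of the quadratic form (\ref{quad}) go back to \cite{bt07,fesg11}. From here until the end of Sect.~\ref{compP} take $s_j=1$, so that $r_j=0$.

\begin{definition}
A \emph{Bethe solution with $M$ roots} is a pair $(Q,x)$, where $Q$ is a monic complex polynomial of degree $M$ and $x$ is a complex sequence, satisfying (\ref{quad}) and
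\begin{equation}\label{lin}
Q'(z_j)+x_jQ(z_j)=0,\qquad j\in J .
\end{equation}
It is \emph{regular} if $Q$ vanishes at no level.
\end{definition}

For infinite $J$, (\ref{lin}) gives $x_k=O(1/z_k)$, so the sums in (\ref{quad}) converge absolutely. It also shows that $x$ determines $Q$. Set
\[
\Gamma(u)=Q''(u)-2h(u)Q'(u)-Q(u)\sum_k\frac{x_k}{u-z_k}.
\]

\begin{lemma}\label{baxter}
(i) Let $J$ be finite and $\alpha\ne0$. Every solution $x$ of (\ref{quad}) belongs to a Bethe solution with $-\sum_jx_j/(2\alpha)$ roots for which $\Gamma=0$.

(ii) Let $J$ be infinite. Regular Bethe solutions correspond to sets of distinct roots $v_1,\dots,v_M$, none of them a level, such that
\begin{equation}\label{bae}
2a+\sum_j\Big(\frac1{v_m-z_j}+\frac1{z_j}\Big)=\sum_{n\ne m}\frac2{v_m-v_n},\qquad m=1,\dots,M.
\end{equation}
\end{lemma}
\begin{proof}
If (\ref{lin}) holds, expansion at $z_j$ shows that $\Gamma$ has no pole there, and that
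\begin{equation}\label{val}
\Gamma(z_j)=Q(z_j)\Big(x_j^2+2h_jx_j-\sum_{k\ne j}\frac{x_k}{z_{jk}}\Big).
\end{equation}

(i) As in \cite{l17}, the linear system (\ref{lin}) has a non-zero solution $Q$ of degree at most $|J|$. Then $\Gamma$ is a polynomial of degree less than $|J|$ vanishing at all levels, so $\Gamma=0$. Its leading term gives $2\alpha\deg Q=-\sum_j x_j$.

(ii) List the roots of $Q$ with multiplicity, so $x_k=\sum_m(v_m-z_k)^{-1}$. Partial fractions give
\[
\Gamma(u)=Q''(u)-Q(u)\sum_m\frac{2h(v_m)}{u-v_m},
\]
which is a polynomial. By (\ref{val}), (\ref{quad}) is equivalent to $\Gamma=0$. Since $Q''/Q$ has a double pole at any multiple root, this is equivalent to distinctness of the roots together with (\ref{bae}).
\end{proof}

\section{Constructing eigenstates}\label{ce}

The starting point, as in \cite{l17}, is the family $X_j+\sigma_j^+$. For finite $J$ and $\alpha\ne0$ it is the conjugate of the family $X_j$ by $\exp(-\sum_k\sigma_k^+/2\alpha)$, so it is commutative. By strong convergence it is also commutative on $\F_0\oplus\dots\oplus\F_m$ in case (P).

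Let $\varphi=\sum_A\varphi_A|A\rangle$. For $j\notin A$, the $A$-component of $(X_j+\sigma_j^+)\varphi=x_j\varphi$ reads
\begin{equation}\label{rec}
\varphi_{A+j}=x_j\varphi_A+\sum_{k\in A}\frac{\varphi_A-\varphi_{A-k+j}}{z_{jk}},
\end{equation}
where $+$ and $-$ denote insertion and removal of an element. When $x_k=\sum_{m=1}^M(v_m-z_k)^{-1}$, partial fractions show that (\ref{rec}) is solved by
\begin{equation}\label{perm}
D_A=\sum_{f:A\to\{1,\dots,M\}\ \mathrm{injective}}\ \prod_{k\in A}\frac1{v_{f(k)}-z_k},\qquad D_\emptyset=1 .
\end{equation}
By (\ref{rec}), $D_A$ is a polynomial $D_A(x)$ in the $x_k$, $k\in A$. With $M=|A|$ such values of $(x_k)_{k\in A}$ fill an open set. The polynomial is therefore independent of the order in which (\ref{rec}) is applied, and the $D_A(x)$ satisfy (\ref{rec}) for every $x$. A determinant expression for them is given in \cite{fs12}. Put
\[
\Psi_m(x)=\sum_{|A|=m}D_A(x)|A\rangle .
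\]
For a regular Bethe solution with $M$ roots, (\ref{perm}) shows that $\Psi_M(x)$ is the usual Bethe state
\begin{equation}\label{bstate}
\Psi_M(x)=\prod_{m=1}^M\Big(\sum_j\frac{\sigma_j^-}{v_m-z_j}\Big)|\emptyset\rangle .
\end{equation}
For the other solutions, $\Psi_M(x)$ is taken as the definition of the Bethe state.

\begin{lemma}\label{eig}
Let $x$ solve (\ref{quad}). Suppose that $J$ is finite and $\alpha\ne0$, or that (P) holds and every $\Psi_m(x)$ has finite norm. Then, for all $j$ and $m$,
\[
\rho_{j,m}:=(X_j-x_j)\Psi_m+\sigma_j^+\Psi_{m+1}=0 .
\]
\end{lemma}
\begin{proof}
The $A$-components with $j\notin A$ vanish by (\ref{rec}). This settles $m=0$. For $m=1$ the one remaining component is (\ref{quad}). For $m\ge2$, commutativity of the operators $X_j+\sigma_j^+$ gives
\[
(X_i-x_i)\rho_{j,m-1}+\sigma_i^+\rho_{j,m}=(X_j-x_j)\rho_{i,m-1}+\sigma_j^+\rho_{i,m}.
\]
By induction, $\sigma_i^+\rho_{j,m}=\sigma_j^+\rho_{i,m}$. Given $A\ni j$ with $|A|=m$, choose $i\in A-j$ and take the $(A-i)$-component. On the left it is the $A$-component of $\rho_{j,m}$, and on the right it is zero.
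\end{proof}

The next statement is the known finite-size theorem (cf.\ \cite{mtv08,l17}), in the form required below.

\begin{proposition}\label{finite}
Let $J$ be finite, the levels distinct complex numbers, and $\alpha\ne0$. Every solution $x$ of (\ref{quad}) is a joint eigenvalue. Its eigenspace is spanned by $\Psi_M(x)$, where $M=-\sum_jx_j/(2\alpha)$. For real parameters these states form an orthogonal basis.
\end{proposition}
\begin{proof}
By Lemma \ref{eig}, the last non-zero vector $\Psi_M(x)$ is an eigenvector. The identity $\sum_jX_j=-2\alpha N$ determines $M$. By (\ref{rec}), an eigenvector of the conjugate family $X_j+\sigma_j^+$ is determined by its $\emptyset$-component, so the eigenspace is one-dimensional. The last claim follows from self-adjointness and Proposition \ref{ident}.
\end{proof}

\begin{proposition}\label{nospur}
In case (P), every Bethe solution with $M$ roots gives a non-zero vector $\Psi_M(x)\in\F_M$ with $X_j\Psi_M(x)=x_j\Psi_M(x)$ for all $j$.
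\end{proposition}
\begin{proof}
Let $J_0$ be the finite set of $j$ with $Q(z_j)=0$. It will first be shown that
\[
|D_A(x)|\le C_{|A|}\prod_{k\in A}|z_k|^{-1}.
\]
If $A$ does not meet $J_0$, this follows from (\ref{perm}). Otherwise apply (\ref{rec}) to remove some $j\in J_0$ from $A$, and use $z_{jk}^{-1}=O(1/z_k)$ and induction on $|A|$. Hence every $\Psi_m(x)$ has finite norm.

Next, $\Psi_{M+1}(x)=0$. By (\ref{lin}), the levels in $J_0$ are multiple roots of $Q$, so $2|J_0|\le M$. Choose a polynomial $q$ of degree less than $M$ with $q(z_j)=1$ and $q'(z_j)=-x_j$ for $j\in J_0$. As $\epsilon\to0$, the values of $-(Q+\epsilon q)'/(Q+\epsilon q)$ at the levels in any finite set $A$ are defined and tend to the $x_k$. For these values (\ref{perm}) is an empty sum when $|A|=M+1$. The claim follows by continuity.

Lemma \ref{eig} now gives the eigenvalue equation. Finally, for $|A|=M$, (\ref{perm}) gives $D_A(x)\prod_{k\in A}(-z_k)\to M!$ as all levels in $A$ tend to infinity. So $\Psi_M(x)\neq0$. (A distant component is used for the same purpose in \cite{b26}.)
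\end{proof}

\section{Completeness}\label{comp}

\subsection{The polarised vacuum}\label{compP}

\begin{proposition}\label{main1}
Assume (P). For every $a\in\mathbb R$ and every $M\geq0$, the states $\Psi_M(x)$, one for each Bethe solution with $M$ roots, form an orthogonal basis of $\F_M$. In particular the joint spectrum of the $X_j$ on $\F_M$ is pure point and simple, and no Bethe solution is spurious.
\end{proposition}
\begin{proof}
By Proposition \ref{nospur} and self-adjointness, distinct Bethe solutions give orthogonal non-zero vectors. Hence there are only countably many.

\emph{Simplicity.} Let $|A|=|B|=M$. In the cut-off system
\begin{equation}\label{sym}
D_A(X)|B\rangle=D_B(X)|A\rangle ,
\end{equation}
because both sides have overlap $D_A(x)D_B(x)$ with each member $\Psi_M(x)$ of the eigenbasis. By strong convergence, (\ref{sym}) also holds on $\F_M$. If $\varphi\in\F_M$ is an eigenvector whose eigenvalue $x$ belongs to a Bethe solution with $M$ roots, then $D_A(x)\varphi_B=D_B(x)\varphi_A$. Since $\Psi_M(x)\ne0$, $\varphi$ is a multiple of it.

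It remains to show that the joint spectral measure of each $|A\rangle\in\F_M$ is concentrated on Bethe solutions with $M$ roots.

\emph{A counting operator.} Put $N(u)=\sum_kn_k/(u-z_k)$, $S^\pm(u)=\sum_k\sigma_k^\pm/(u-z_k)$ and
\[
X(u)=N(u)^2+N'(u)-2h(u)N(u)+S^-(u)S^+(u).
\]
For finite $J$, comparison of poles gives $X(u)=\sum_kX_k/(u-z_k)$. For non-real $u$, the uniformly bounded operators $X^L(u)$ and their adjoints converge strongly on $\F_M$ to $X(u)$ and its adjoint. So the $X_j$ and the $X(iy)$, $y=1,2,\dots$, form a commuting family of bounded normal operators.

Because $J$ is infinite,
\begin{equation}\label{big}
y|h(iy)|\ \geq\ y|\im h(iy)|=\frac12\sum_k\frac{y^2}{y^2+z_k^2}\longrightarrow\infty\qquad(y\to\infty).
\end{equation}
On $\F_{M-1}$ one has $\|S^-(iy)\|^2\le M\sum_k(y^2+z_k^2)^{-1}\le2M|h(iy)|/y$. Also $\|S^+(iy)|A\rangle\|\le\sqrt M/y$. Setting $\theta_y=-iy/(2h(iy))$, it follows that
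\begin{equation}\label{count}
\theta_yX(iy)|A\rangle=iyN(iy)|A\rangle+O\big((y|h(iy)|)^{-1/2}\big)\longrightarrow M|A\rangle .
\end{equation}

\emph{No root escapes.} Let $\nu$ be the spectral measure of $|A\rangle$ for the enlarged family. It is a measure on a compact product space, and is the weak limit of the cut-off measures since all moments converge. A point $((x_j),(\eta_y))$ of its support is therefore a coordinatewise limit of cut-off eigenvalues in the sector $N=M$.

Let $Q_L$ be the corresponding polynomials of degree $M$ from Lemma \ref{baxter}(i). After rescaling, a subsequence converges to a polynomial $Q\ne0$ of degree $m\le M$. The equations $\Gamma=0$ give, for large $y$,
\[
\eta_y=\frac{Q''(iy)-2h(iy)Q'(iy)}{Q(iy)} .
\]
By (\ref{big}), $\theta_y\eta_y\to m$. On the other hand (\ref{count}) states that $\theta_y\eta_y\to M$ in $L^2(\nu)$. Hence $m=M$ almost everywhere.

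When $m=M$ the roots of $Q_L$ stay bounded, so $x_k^L=O(1/z_k)$ for large $|z_k|$, uniformly in $L$. Then (\ref{lin}) and (\ref{quad}) pass to the limit by dominated convergence, and $x$ belongs to a Bethe solution with $M$ roots.
\end{proof}

In contrast with the finite system at $\alpha=0$, there is no value of the coupling at which states with divergent roots must be added.

\subsection{Estimates over the Fermi sea}

Assume (F) from now on. When there are infinitely many negative levels, the number of Bethe roots diverges with the cut-off, and a different argument is needed. It uses the Hilbert inequality of Montgomery and Vaughan \cite{mv74}: the matrix $H$ with $H_{jk}=1/z_{jk}$ and $H_{jj}=0$ has norm at most $\pi/d$ on $\ell^2$. The same bound then holds for sequences with values in a Hilbert space. Write $\ell_j=\log(e+|z_j|)$. Constants below do not depend on $L$ or $j$.

\begin{lemma}\label{fields}
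One has $\alpha_L\to\infty$ and, for $j\in J_L$,
\[
\kappa\ell_j-C\le h_j^L\le C\ell_j,\qquad r_j^L\le r_j\le C/|z_j| .
\]
At distance at least $d/4$ from the levels, $h(u)=O(\log(e+|u|))$, while $h'$ and $\im h$ are bounded; the same holds for $h^L$. Moreover
\begin{equation}\label{tail}
\re\,(h-h^L)(u)\le C\qquad\text{if }|\re u|\le L,\ |\im u|\le L .
\end{equation}
\end{lemma}
\begin{proof}
The terms of (\ref{h}) with $|z_k|>2|u|$ are $O(|u|/z_k^2)$, and by separation their sum is $O(1)$. The others sum to $O(\log(e+|u|))$. This gives the upper bounds on $h$, $h^L$ and $h_j^L$. The bounds on $h'$, $\im h$ and $r_j$ follow directly from separation.

In (\ref{tail}), levels with $|z_k|>3L$ contribute $O(1)$. For those with $L<|z_k|\le3L$, one has $s_k\re(u-z_k)^{-1}\le0$ and $\sum|z_k|^{-1}=O(1)$. This proves (\ref{tail}). Taking $u=z_j$ and using $h_j=h(z_j+i)+O(1)$ with (\ref{F}) gives the lower bound on $h_j^L$. Finally, if $\sum|z_k|^{-1}$ converged then $h(iy)$ would be bounded, contrary to (\ref{F}).
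\end{proof}

The following conserved quantity controls the distant spins:
\[
\E_L(\psi)=\sum_{j\in J_L}\ell_j^{-3/2}\,\|X_j^L\psi\|^2 .
\]

\begin{lemma}\label{compact}
(i) For each finite $A$, $\E_L(|A\rangle)\le C_A$ whenever $A\subset J_L$.

(ii) For each $R$, the normalised joint eigenvectors of all cut-off systems with $\E_L\le R$ lie in a compact subset of $\F$ contained in the domain of $N^{1/2}$. Their eigenvalues lie in a compact subset of $\ell^2$.
\end{lemma}
\begin{proof}
Drop the superscript $L$, and let $\langle\cdot\rangle$ denote expectation in a unit vector $\psi$. Let $b_k=\sigma_k^\pm$ for $s_k=\pm1$, so $n_k=b_k^\dagger b_k$. Define
\[
Z_j=\sum_{k\ne j}\frac{s_kn_k}{z_{jk}},\qquad K_j^\pm=\sum_{k\ne j,\ s_k=\pm1}\frac{b_k}{z_{jk}},\qquad Y_j=\sigma_j^-K_j^++\sigma_j^+K_j^- .
\]
Then $V_j=-\sigma_j^zZ_j+Y_j+Y_j^\dagger$. The Hilbert inequality shows that $\gamma_j=\|Z_j\psi\|+\|K_j^+\psi\|+\|K_j^-\psi\|$ satisfies $\sum_j\gamma_j^2\le C\langle N\rangle$.

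The $K_j^\pm$ commute with operators at site $j$, and $[K_j^\pm,K_j^{\pm\dagger}]\le\sum_{k\neq j,\,s_k=\pm1}z_{jk}^{-2}$. In $Y_j^\dagger$, the sum over sites with $s_k=s_j$ is multiplied by $b_j$. For the other sum the commutator is at most $r_j$. Therefore
\[
\|V_j\psi\|^2\le C\big(\gamma_j^2+\langle n_j\rangle+r_j\big).
\]
Since $\sum_j|z_j|^{-1}\ell_j^{-3/2}<\infty$ by separation,
\begin{equation}\label{V}
\sum_j\ell_j^{-3/2}\|V_j\psi\|^2\le C(1+\langle N\rangle).
\end{equation}
Together with (\ref{X}) this proves (i).

Set $W=\sum_j\ell_j^{1/2}n_j$. For all but finitely many $j$, $h_j\geq\kappa\ell_j/2$. So (\ref{X}) and (\ref{V}) give $\langle W\rangle\le C(1+\langle N\rangle+\E_L(\psi))$. As $N\le\epsilon W+C_\epsilon$ for every $\epsilon>0$,
\[
\langle W\rangle\le C(1+\E_L(\psi)).
\]
The operator $W$ has compact resolvent, which proves the statement about eigenvectors.

Let $\psi$ be such an eigenvector, with eigenvalue $x$. Then $\langle n_j\rangle\le1/2$ outside a finite set depending only on $R$. Also
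\[
|x_j|\,\langle1-n_j\rangle=|\langle(1-n_j)V_j\rangle|\le2\gamma_j ,
\]
where $Y_j^\dagger$ has been moved to the left side of the inner product. Hence $|x_j|\le4\gamma_j$ outside that finite set, while $x_j^2\le R\ell_j^{3/2}$ on it. Thus $\|x\|\le C_R$. Now (\ref{quad}) reads $2s_jh_jx_j=r_j+(Hx)_j-x_j^2$, and its right side is bounded in $\ell^2$. So $\sum_j\ell_j^2x_j^2\le C_R$, which defines a compact subset of $\ell^2$.
\end{proof}

\subsection{The infinite system of Bethe equations}

It will be useful to displace finitely many levels. Let $I\subset J$ be finite, and let $\zeta$ be a complex sequence supported on $I$ with $|\zeta_k|<d/4$. Write $\zeta_{jk}=\zeta_j-\zeta_k$. For $x\in\ell^2$, $J_L\supset I$ and $j\in J_L$, put $t_j=s_jh_j^L+x_j$ and
\[
F_j^L(x,\zeta)=t_j^2-\alpha_L^2-\sum_{k\in J_L-j}\Big(\frac{3}{4(z_{jk}+\zeta_{jk})^2}+\frac{t_k}{z_{jk}+\zeta_{jk}}\Big).
\]
Here $h_j^L$ and $\alpha_L$ are evaluated at the undisplaced levels. Then $F_j^L(x,0)$ is the difference of the two sides of the cut-off equation (\ref{quad}). Define
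\[
G_j^L=\frac{F_j^L}{2s_j\max(1,h_j^L)}\quad(j\in J_L),\qquad G_j^L=x_j\quad(j\notin J_L).
\]

For $j\notin I$, the difference $F_j^L(x,\zeta)-F_j^L(x,0)$ is $O(z_j^{-2})$. For $j\in I$ it is a sum with terms $O((\ell_k+|x_k|)z_k^{-2})$. By Lemma \ref{fields} and the Hilbert inequality, the sequence $\ell_j(G_j^L-x_j)$ is thus bounded in $\ell^2$, uniformly in $L$ and for bounded $x$. Each component $G_j^L$ converges uniformly for bounded $x$. Consequently $G^L$ converges in norm, uniformly on bounded sets, to a holomorphic map $G$. By Cauchy's estimates the derivatives converge locally uniformly too.

The derivative $\partial_xG$ is the identity plus a compact operator, so it is Fredholm of index zero. The zeros of $G(\cdot,0)$ are exactly the solutions of (\ref{quad}) in $\ell^2$.

\begin{lemma}\label{onto}
Let $x\in\ell^2$ be a complex solution of (\ref{quad}). For a suitable finite $I$, the derivative of $G$ with respect to $(x,\zeta)$ at $(x,0)$ is surjective.
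\end{lemma}
\begin{proof}
The range of $\partial_xG$ is closed and has finite codimension. It suffices to show that a functional annihilating this range, and every $\partial G/\partial\zeta_k$, is zero. Absorb the denominators of the $G_j$ into the functional, obtaining $c\in\ell^2$. Put $t_j=s_jh_j+x_j$ and
\begin{equation}\label{U}
\xi(u)=\sum_j\frac{c_j}{u-z_j},\qquad U(u)=h(u)^2+\sum_j\Big(\frac1{2(u-z_j)^2}+\frac{x_j}{u-z_j}\Big).
\end{equation}
The cut-off version of $U$ equals $\alpha_L^2+\sum_j\big(\frac34(u-z_j)^{-2}+t_j^L(u-z_j)^{-1}\big)$, where $t_j^L=s_jh_j^L+x_j$. Expand it in $w=u-z_k$, let $L\to\infty$, and use (\ref{quad}) for the constant term. The result is
\[
U=\frac3{4w^2}+\frac{t_k}w+t_k^2+U_1w+\dots,\qquad U_1=-\sum_{j\ne k}\Big(\frac3{2z_{kj}^3}+\frac{t_j}{z_{kj}^2}\Big).
\]
Also $\xi=c_k/w+\xi_0+\xi_1w+\xi_2w^2+\dots$, with $\xi_n=(-1)^n\sum_{j\ne k}c_jz_{kj}^{-n-1}$. Annihilation of the derivatives in $x_k$ and in $\zeta_k$ means, respectively,
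\begin{equation}\label{ann}
2t_kc_k+\xi_0=0,\qquad \tfrac32\xi_2+t_k\xi_1-U_1c_k=0 .
\end{equation}

Consider $\Theta=\xi'''-4U\xi'-2U'\xi$, the classical operator which annihilates products of solutions of $f''=Uf$. Its principal part at $z_k$ is
\[
(2t_kc_k+\xi_0)\Big(\frac3{w^3}+\frac{2t_k}{w^2}\Big)-\frac2w\Big(\tfrac32\xi_2+t_k\xi_1-U_1c_k\Big).
\]
By (\ref{ann}), $\Theta$ is entire. At distance at least $d/4$ from the levels, $\xi$ and its derivatives are bounded, while $U$ and $U'$ are $O(\log^2(e+|u|))$. By the maximum principle and Liouville's theorem, $\Theta$ is constant.

At $u=iy$, the Cauchy--Schwarz inequality shows that $\xi$ and its derivatives are $O(y^{-1/2})$. Hence $\Theta=0$. The function $2\xi\xi''-\xi'^2-4U\xi^2$ has derivative $2\xi\Theta=0$, and also tends to zero along the imaginary axis. So it vanishes. Wherever $\xi\ne0$, it follows that $\phi=\xi'/(2\xi)$ satisfies
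\[
\phi'+\phi^2=U .
\]

By (\ref{F}) and the boundedness of $\im h$, $\re U>0$ on the line $\im u=y$ when $y$ is large. Since $c\in\ell^2$, $\xi$ tends to zero at both ends of this line. If $c\ne0$, then $|\xi|$ has a positive maximum on the line. At that point $\re\phi=0$, and the second derivative of $\log|\xi|$ along the line is
\[
2\re\phi'=2\re U+2(\im\phi)^2>0 .
\]
This is a contradiction, so $c=0$.
\end{proof}

\begin{lemma}\label{unique}
Let $x\in\ell^2$ be a complex solution of (\ref{quad}). Then $x$ is real, and $\partial_xG(x,0)$ is invertible. Some ball around $x$ contains no other solution and, for large $L$, exactly one cut-off eigenvalue $x^L$. Moreover $x^L\to x$ in $\ell^2$.
\end{lemma}
\begin{proof}
Take $I$ as in Lemma \ref{onto}. The derivative of $G$ is an isomorphism on a complement of its kernel. The contraction mapping theorem on that complement gives zeros $(\tilde x^L,\zeta^L)$ of $G^L$ which tend to $(x,0)$.

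The numbers $s_jh_j^L+\tilde x_j^L$ solve the scalar form of (\ref{opT}) for the complex levels $z+\zeta^L$. By Proposition \ref{finite}, they are the eigenvalues of the displaced operators $\T_j$ on some unit vector $\varphi$. The displacement changes $\T_j$ by $O(\|\zeta^L\|z_j^{-2})$ in norm, so
\[
\sum_{j\in J_L}\|(X_j^L-\tilde x_j^L)\varphi\|^2\le C\|\zeta^L\|^2 .
\]
Expand $\varphi$ in an orthonormal eigenbasis of the self-adjoint $X_j^L$. Some joint eigenvalue $x^L$ then satisfies $\|x^L-\tilde x^L\|^2\le C\|\zeta^L\|^2$. Thus $x^L\to x$, and $x$ is real.

Next differentiate (\ref{opT}) with respect to $z_k$, $k\in I$, at fixed $\alpha_L$. Take the expectation value in the normalised eigenvector belonging to $x^L$. With $p_j^L=\langle\partial\T_j/\partial z_k\rangle$, this gives
\[
\partial_xG^L(x^L,0)\,p^L=-\frac{\partial G^L}{\partial\zeta_k}(x^L,0).
\]
Since $p_j^L=O(z_j^{-2})$, a subsequence of $p^L$ converges weakly. In the limit, $\partial G/\partial\zeta_k$ lies in the range of $\partial_xG(x,0)$. By Lemma \ref{onto}, $\partial_xG(x,0)$ is surjective, and having index zero it is invertible. Convergence of the derivatives then makes $G(\cdot,0)$ and, for large $L$, $G^L(\cdot,0)$ injective on a fixed ball around $x$.
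\end{proof}

\subsection{The Fermi sea}

\begin{proposition}\label{main2}
Assume (F), and let $a\in\mathbb R$ be arbitrary.
\begin{itemize}
\item[(i)] The space $\F$ has an orthonormal basis of joint eigenvectors $\psi(x)$ of the $X_j$, with exactly one for each complex solution $x\in\ell^2$ of (\ref{quad}), and $X_j\psi(x)=x_j\psi(x)$. Thus the joint spectrum is pure point and simple, and no square-summable solution is spurious.
\item[(ii)] With suitable phases, the normalised Bethe states of the cut-off systems with eigenvalues $x^L$ converge in norm to $\psi(x)$.
\item[(iii)] The $X_j$ are essentially self-adjoint on the domain of $N^{1/2}$, and their closures commute strongly.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{unique} the solutions are isolated, hence countable. For each solution $x$, let $\psi^L(x)$ be the normalised Bethe state with eigenvalue $x^L$, given by Proposition \ref{finite}. Its value of $\E_L$ is at most $\|x^L\|^2$, which is bounded.

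By Lemma \ref{compact}(ii) and a diagonal argument, there is a subsequence along which $\psi^L(x)\to\psi(x)$ in norm for every $x$. The limits are orthonormal and lie in the domain of $N^{1/2}$. Pairing the eigenvalue equation with $|A\rangle$, and using $X_j^L|A\rangle\to X_j|A\rangle$, gives $X_j\psi(x)=x_j\psi(x)$.

Fix $R$. The cut-off eigenvalues with $\E_L\le R$ lie in a compact subset of $\ell^2$. Their limit points as $L\to\infty$ are solutions, because $G^L\to G$. Solutions being isolated, those in this compact set form a finite set $\Sigma_R$. By Lemma \ref{unique}, for large $L$ every cut-off eigenvalue with $\E_L\le R$ equals $x^L$ for some $x\in\Sigma_R$. Finite-size completeness, Lemma \ref{compact}(i) and Markov's inequality now give
\[
\sum_{x\in\Sigma_R}|\langle A|\psi^L(x)\rangle|^2\ge1-\frac{C_A}{R}.
\]
Let $L\to\infty$ along the subsequence, and then $R\to\infty$. Parseval's identity holds for each $|A\rangle$, which proves (i).

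Symmetric operators with a common orthonormal basis of eigenvectors are essentially self-adjoint, with strongly commuting closures. This is (iii). Finally, every limit point of the full sequence $\psi^L(x)$ is a unit vector in the one-dimensional eigenspace of $x$, which gives (ii).
\end{proof}

The Bethe roots converge as well. Let $P(u)=\prod_k(1-u/z_k)e^{u/z_k}$, and let $U$ be given by (\ref{U}).

\begin{corollary}
Let $x\in\ell^2$ solve (\ref{quad}). For large $y$, the equation $f''=Uf$ has, up to scale, one non-zero solution which stays bounded as $\re u\to+\infty$ on the line $\im u=y$. The function $f\sqrt P$ is entire. On compact sets, the Bethe roots of $\psi^L(x)$ converge to its zeros, counted with multiplicity.
\end{corollary}
\begin{proof}
Let $Q_L$ be the polynomial of Lemma \ref{baxter}(i) for $\psi^L(x)$. The equation $\Gamma=0$ says that
\[
f_L=e^{-\alpha_Lu}Q_L(u)\prod_{k\in J_L}(u-z_k)^{-1/2}
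\]
solves $f_L''=U^Lf_L$, where $U^L$ is the cut-off version of (\ref{U}) formed from $x^L$. Away from the levels, $U^L\to U$ locally uniformly.

Fix $y$ large. On the line $\im u=y$, $\re h^L$ is large for all large $L$. For $|\re u|\le L$ this follows from (\ref{F}) and (\ref{tail}). For $|\re u|>L$, each summand in (\ref{h}) with $k\in J_L$ has real part at least $1/(2|z_k|)$. So $\re U^L>0$ and $\re U>0$ on the line.

The squared modulus of any solution is therefore convex along the line. Since $f_L$ decays as $\re u\to+\infty$, $|f_L|$ is non-increasing. After normalising the Cauchy data at a point $u_0$ of the line, every limit $f$ is a non-zero solution with the same property. A non-zero solution vanishing at $u_0$ is unbounded as $\re u\to+\infty$, by convexity. Hence $f$ is unique up to scale, and $f_L/f_L(u_0)$ converges.

Multiplying $f_L/f_L(u_0)$ by the square root of the cut-off product for $P$ gives $Q_L$ times an entire function without zeros. These functions converge locally uniformly away from the levels, and so everywhere by the maximum principle. Hurwitz's theorem completes the proof.
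\end{proof}

\section{Conclusion}\label{concl}

The completeness theorem for the rational, spin-1/2 Richardson--Gaudin system has been extended to infinitely many levels, at every real renormalised coupling. Over the polarised vacuum it holds under the weakest condition for which the conserved operators exist, and the eigenstates are explicit. Over the Fermi sea, the square-summable solutions of the quadratic equations give the whole set of joint eigenvalues, each once, and the finite-size Bethe states and their roots converge.

The second result has two limitations. It requires separated levels and the growth condition (\ref{F}), neither of which is claimed to be optimal. Also, its eigenstates are obtained as norm limits of the products (\ref{bstate}), and no closed formula for the limit is given. Higher spins and anisotropic systems with infinitely many levels have not been considered.

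\end{document}
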